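\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\Cox{\hfill $\Box$}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\S{{\cal S}}
\def\Q{{\cal Q}}
\def\R{{\cal R}}
\def\cE{{\cal E}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF THAT THE CORNER ROTATION SHUFFLE\\
MIXES SMALL SETS OF CARDS QUICKLY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\noindent{\bf ABSTRACT:}
Shuffle an $n$ by $n$ array of cards by repeatedly giving a half-turn to a
random rectangle in its upper-left or lower-right corner. Pemantle proved
that any $k$ cards are mixed in time $O(nk^3(\ln k)^2)$, although the whole
array needs a time of order between $n^2$ and $n^2\ln n$. We give shorter
proofs of both results. The bound for $k$ cards comes from a one-step
inequality for the distance between two cards and a single explicit sequence
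of three moves. It improves to $O(n(\ln k)^2+k^3(\ln n)^6\ln k)$.

\medskip
\noindent Keywords: card shuffling, partial mixing, path coupling, comparison

\noindent Subject classification: 60B15, 60J10

\section{Introduction}

Let $n\ge2$, and place one card at each position $x=(x_1,x_2)$ of an $n$ by
$n$ array. The first coordinate is the row, counted from the top, and the
second is the column, counted from the left. We write $[a,b]$ for an interval
of integers. There are $2n^2$ {\em moves}, two for each position $u=(i,j)$.
The move $\pi_u=\pi_{ij}$ acts on the rectangle $[1,i]\times[1,j]$ by
$$x\mapsto u+(1,1)-x ,$$
and the move $\pi'_u$ acts on the rectangle $[i,n]\times[j,n]$ by
$x\mapsto u+(n,n)-x$. Each fixes all positions outside its rectangle. Moves
with different names are counted separately, even if they are equal as
permutations. Products are read from left to right.

Let $\S$ be the law of a uniformly chosen move, and $\S_0$ the law of a
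uniformly chosen $\pi_u$. If moves are made at rate one, the permutation at
time $t$ has law
$$\S^t=\sum_{\ell\ge0}e^{-t}\frac{t^\ell}{\ell!}\,\S^{(\ell)},$$
where $\S^{(\ell)}$ is the $\ell$-fold convolution. Define $\S_0^t$ in the
same way. Write $U$ for the uniform law on permutations and $|\cdot|$ for
total variation distance. For a law $\R$ on permutations, $\|\R-U\|_k$ denotes
the largest total variation distance, over all choices of $k$ cards, between
the joint laws of their positions under $\R$ and under $U$.

The position $(1,n)$ belongs to only $2n$ of the rectangles, so the card
there is still in place at time $t$ with probability at least $e^{-t/n}$.
Even one card therefore needs time of order $n$. Pemantle~\cite{Pe} showed
that this order suffices for any fixed number of cards, but not for the whole
array. The following statements contain his two theorems. Throughout, $c$
is a positive absolute constant that may change between occurrences.

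\begin{thm}\label{k-sets}
There is a constant $c$ such that, for $2\le k\le n^2$ and $j\ge1$, we have
$\|\S^t-U\|_k<2^{-j}$ whenever
\begin{equation}\label{time}
t>c\,\bigl(n\ln k+k^3(\ln n)^6\bigr)(j+\ln k).
\end{equation}
In particular, with a larger $c$, this holds whenever $t>ck^3(\ln k)^2nj$.
\end{thm}

\begin{thm}\label{whole}
If $0<\epsilon<1$ is fixed and $t\le(1-\epsilon)n^2$, then $|\S^t-U|\to1$ as
$n\to\infty$. There is a constant $c$ such that, for $j\ge1$, we have
$|\S^t-U|<2^{-j}$ whenever $t>cjn^2\ln n$. Both assertions also hold for
$\S_0$.
\end{thm}

The last sentence of Theorem~\ref{k-sets} is Pemantle's bound. It follows
from (\ref{time}) because $(\ln n)^6\le cn$.

The only earlier proofs we know are those in~\cite{Pe}. There, couplings
are built successively for one, two and three cards, and the three-card
estimate then controls a doubly indexed family of stopping times at which the
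$k$ cards are matched one by one. We keep Pemantle's idea of matching a card
inside a corner that is free of the other cards. To reach such a corner,
however, we need only know that pairs of cards are seldom close, and this
follows from counting moves. The three preliminary couplings are not needed,
and the path coupling method of Bubley and Dyer~\cite{BD} leaves just one card
to match.

For Theorem~\ref{whole} we use, as Pemantle does, the comparison method of
Diaconis and Saloff-Coste~\cite{DS}, and we borrow his words for three-cycles
and his counting argument for the lower bound. Comparing with two steps of
the ``transpose top with random'' shuffle removes the character computation
and the separate treatment of parity. The known convergence rate of that
shuffle (Lemma~\ref{star}) is the one result we quote without proof. As
in~\cite{Pe}, Theorem~\ref{whole} disposes of large $k$ in
Theorem~\ref{k-sets}; its proof is independent of Section~2.

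\section{Proof of Theorem \protect\ref{k-sets}}

We work in discrete time until the last step, and put $m=n+1$. The proof
rests on two lemmas. The first says that cards keep away from each other and
from the edges. To cover both at once, adjoin the point $*=(0,m)$, which lies
in no rectangle and is fixed by every move.

\begin{lem}\label{apart}
Let $n\ge3$, and apply the same $\ell$ independent uniform moves to two
distinct points, each a position or $*$. Let $D_1$ and $D_2$ be the absolute
differences of their final rows and of their final columns. For every set
$A$ of integers and $i=1,2$,
$$\P(D_i\in A)\le e^{-\ell/(2n)}+80\,|A|\,\frac{\ln n}{n}.$$
\end{lem}

The second lemma concerns two lists of $k\ge2$ distinct positions that differ
in a single entry. Record them as a {\em state} $(y,z,W)$, where $y\ne z$ are
the two values of that entry and $W$ lists the $k-1$ common entries. Given
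positive integers $r$ and $s$, call the state {\em good} if
\begin{itemize}
\item[(i)] $|w_1-y_1|>4r$ and $|w_1-z_1|>4r$ for all $w\in W$;
\item[(ii)] $y_1,z_1\in[r,m-r]$ and $y_2,z_2\in[s,m-s]$;
\item[(iii)] $|y_2-z_2|\ge2s$.
\end{itemize}
A {\em block} is a sequence of three moves. It acts on positions by their
product.

\begin{lem}\label{merge}
For each good state there are a set $E$ of at least $(rs)^3$ blocks and a
permutation $\phi$ of $E$ with the following properties. For every
$\omega\in E$, the blocks $\omega$ and $\phi(\omega)$ agree at each point of
$W$. For at least half of the $\omega\in E$, the image of $y$ under $\omega$
equals the image of $z$ under $\phi(\omega)$.
\end{lem}

The coupling will apply the same moves to both lists until a block in $E$
appears. By Lemma~\ref{apart}, the state is good most of the time after an
initial period of order $n\ln k$. That period is paid for only once in this
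wait, since every later block is a new chance to use Lemma~\ref{merge}.

\medskip
\noindent{\bf Proof of Lemma~\ref{apart}:}
Say that a move {\em splits} the two points if its rectangle contains exactly
one of them. Only such a move can change their pair of absolute differences
$(a,b)$, which lies in $[0,n]^2\setminus\{(0,0)\}$.

A point $(p,q)$ lies in $(m-p)(m-q)$ upper-left rectangles and $pq$
lower-right rectangles. Two points lie in a given upper-left rectangle
exactly when their coordinatewise maximum does, and in a given lower-right
rectangle exactly when their minimum does. By inclusion and exclusion, the
pair $\{(p,q),(p+a,q+b)\}$ is split by $m(a+b)$ moves, and the pair
$\{(p,q+b),(p+a,q)\}$ by $m(a+b)-2ab$ moves. These counts remain valid when
one point is $*$. So there are always at least
$$h(a,b)=a(m-b)+(m-a)b$$
splitting moves. Now $h/m$ is a convex combination of $b$ and $m-b$, and also
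of $a$ and $m-a$. Hence $h\le m^2\le2n^2$ and, since one of $a,b$ lies in
$[1,n]$,
\begin{equation}\label{h}
h(a,b)\ge m\max\{1,\ \min(b,m-b)\}.
\end{equation}

On the other hand, from any pair of points, at most $16$ splitting moves
produce the differences $(a,b)$. Indeed, there are two choices for the point
outside the rectangle, at most four for the destination of the other point,
and at most two moves, one of each kind, that rotate it to that destination.

Let $q_\ell$ be the probability that the differences are $(a,b)$ after $\ell$
moves. The two counts give
$$q_{\ell+1}\le\Bigl(1-\frac{h}{2n^2}\Bigr)q_\ell+\frac{16}{2n^2},
\qquad\mbox{so that}\qquad
q_\ell\le q_0\,e^{-\ell/(2n)}+\frac{16}{h(a,b)} .$$
Sum this over $a\in A$ and all $b$. The values of $q_0$ add up to at most
one, and for each $a$, (\ref{h}) gives
$\sum_b1/h(a,b)\le(3+2\ln n)/m\le5(\ln n)/n$. This proves the bound for
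$D_1$. The bound for $D_2$ follows because $h$ is symmetric. \Cox

\medskip
\noindent{\bf Proof of Lemma~\ref{merge}:}
A half-turn of the whole array preserves goodness and exchanges the two kinds
of move, so we may assume $y_1+z_1\le m$. Exchanging $y$ with $z$ only
replaces $\phi$ by its inverse, so we may also assume $y_2+2s\le z_2$. Primes
on points will denote images after the first and second moves.

{\em The first move brings $y$ nearly level with $z$.} Use any of the $rs$
moves $\pi_u$ with
$$u=(y_1+z_1-\alpha,\ y_2+\beta),\qquad 1\le\alpha\le r,\quad s\le\beta<2s .$$
Here $y_1\le u_1\le n$ and $y_2\le u_2<z_2$. Thus $z$ is fixed and $y$ goes to
$y'=(z_1+1-\alpha,\ \beta+1)$. Each $w\in W$ either stays put, and keeps its
row distance from $z$, or turns together with $y$, and keeps its row distance
from $y$. Since $|y'_1-z_1|<r$, in both cases
\begin{equation}\label{band}
|w'_1-z_1|>3r .
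\end{equation}

{\em The second move carries both points into an empty corner.} Use any of
the $rs$ moves $\pi_v$ with
$$z_1\le v_1<z_1+r,\qquad m-s\le v_2\le n .$$
Both $y'$ and $z$ have row in $[z_1-r+1,z_1]$ and column in $[s+1,z_2]$. By
(ii) they lie in the rectangle of $\pi_v$, and their images satisfy
\begin{equation}\label{corner}
y'',z''\in[1,2r]\times[1,v_2-s].
\end{equation}
No $w''$ lies in the corner $C=[1,3r]\times[1,v_2]$. For if $w'$ is in the
rectangle of $\pi_v$, then (\ref{band}) forces $w'_1<z_1-3r$, and so
$w''_1=v_1+1-w'_1>3r$. Otherwise $w''=w'$, and either $w'_2>v_2$ or
$w'_1>v_1\ge z_1$. In the last case (\ref{band}) gives $w'_1>3r$.

{\em The third move makes the match.} Note that $4r<n$ by (i). For each
$(a,b)\in[1,r]\times[1,s]$, the move $\pi_{y''+(a-1,b-1)}$ sends $y''$ to
$(a,b)$, and the move $\pi_{z''+(a-1,b-1)}$ sends $z''$ to $(a,b)$. By
(\ref{corner}) their rectangles lie in $C$, so both fix every $w''$. Call
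these two families of $rs$ moves $F_y$ and $F_z$. Pairing moves with the same
$(a,b)$ gives a bijection $F_y\to F_z$. Extend it in any way to a permutation
of $F_y\cup F_z$.

Let $E$ consist of all blocks $(\pi_u,\pi_v,g)$ with $u,v$ as above and $g$
in the corresponding set $F_y\cup F_z$. Let $\phi$ apply the permutation just
defined to $g$. The blocks with $g\in F_y$ make the match. They number
$(rs)^3$ and form at least half of $E$. \Cox

\medskip
\noindent{\bf Proof of Theorem~\ref{k-sets} from the lemmas:}
Put
$$r=\Bigl\lfloor\frac{n}{2^{14}k\ln n}\Bigr\rfloor,\qquad s=kr .$$
If $r=0$, then $k^3(\ln n)^6\ge cn^2\ln n$, and the result follows from
Theorem~\ref{whole}. Assume then that $r\ge1$, which implies $n\ge3k$. Let
$$\delta=\Bigl(\frac{rs}{2n^2}\Bigr)^3,\qquad
M=\bigl\lceil n\ln(32k)+4/\delta\bigr\rceil
\le c\bigl(n\ln k+k^3(\ln n)^6\bigr).$$

Start from any state $\xi_0=(y,z,W)$. Apply independent uniform blocks
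$\omega_1,\omega_2,\ldots$ to all its points, and let $\xi_i$ be the state
after $i$ blocks. Failure of goodness is a union of $2k+3\le4k$ events of the
kind bounded in Lemma~\ref{apart}. Condition (i) contributes $2(k-1)$ events
with $|A|\le5r$. Condition (ii), read as a condition on differences from $*$,
contributes two with $|A|\le2r$ and two with $|A|\le2s$. Condition (iii)
contributes one with $|A|=2s$. These sizes total at most $16kr$, so for
$i\ge M$,
\begin{equation}\label{bad}
\P(\xi_i\mbox{ is not good})\le4ke^{-3i/(2n)}+1280\,kr\,\frac{\ln n}{n}
\le\frac14 .
\end{equation}

For each good state fix $E$ and $\phi$ as in Lemma~\ref{merge}, and for the
other states take $E$ to be empty. Let $T$ be the first $i\ge1$ with
$\omega_i\in E(\xi_{i-1})$. A uniform block belongs to the set $E$ of a given
good state with probability at least $\delta$. By (\ref{bad}),
$$1\ge\sum_{i=M}^{2M-1}\P(T=i+1)
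\ge\delta\sum_{i=M}^{2M-1}\P(T>i,\ \xi_i\mbox{ good})
\ge\delta M\Bigl(\P(T>2M)-\frac14\Bigr).$$
Since $\delta M\ge4$, this gives $\P(T\le2M)\ge1/2$.

Now move the list $(y,W)$ by the blocks $\omega_i$. Move the list $(z,W)$ by
the same blocks, except that $\omega_T$ is replaced by $\phi(\omega_T)$. Given
$\omega_1,\ldots,\omega_{i-1}$, the $i$th block of the second sequence is the
image of $\omega_i$ under a fixed permutation of the set of all blocks. So
the second sequence is also independent and uniform. After every block the two
lists agree in the $k-1$ entries coming from $W$. Given $T$ and the earlier
blocks, $\omega_T$ is uniform on $E(\xi_{T-1})$, so with probability at least
$1/2$ the lists coincide from block $T$ onward. Thus after $6M$ moves the
lists differ in at most one entry, and they are equal with probability at
least $1/4$.

Let $\Delta(\ell)$ be the largest total variation distance between the laws,
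after $\ell$ moves, of two lists that initially differ in one entry. The
coupling shows that $\Delta(6M+\ell)\le\frac34\Delta(\ell)$. Any two lists of
$k$ distinct positions are joined by $2k$ single changes, by way of a third
list disjoint from both. Since the uniform law on lists is stationary,
$$\|\S^{(\ell)}-U\|_k\le2k\,\Delta(\ell)\le3k\,(3/4)^{\ell/(6M)} .$$
Finally, average over a Poisson number $\ell$ of moves with mean $t$. Using
$1-(3/4)^x\ge x/4$ for $0\le x\le1$, we get
$$\|\S^t-U\|_k\le3k\exp\Bigl(-t\bigl(1-(3/4)^{1/(6M)}\bigr)\Bigr)
\le3k\,e^{-t/(24M)} .$$
This is less than $2^{-j}$ under (\ref{time}). \Cox

\section{Proof of Theorem \protect\ref{whole}}

Put $N=n^2$ and $o=(1,1)$. Let $\sigma_x$ be the transposition of $o$ and $x$,
with $\sigma_o$ the identity, and let $\Q$ be the law of $\sigma_x$ for a
uniform position $x$. This is the ``transpose top with random'' shuffle, whose
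eigenvalues were found by Flatto, Odlyzko and Wales~\cite{FOW}. We first quote
its rate of convergence, then compare $\Q^{(2)}$ with $\S_0$ and $\S$, and
finally transfer the rate.

\begin{lem}[Saloff-Coste and Z\'u\~niga {\cite[Theorem 3.1]{SZ}}]\label{star}
If $\gamma\ge0$ and $\ell\ge N(\ln N+\gamma)$ is an integer, then
$$N!\sum_g\bigl(\Q^{(\ell)}(g)-1/N!\bigr)^2\le2e^{-2\gamma}.$$
\end{lem}

For a real function $f$ on permutations, let
$L(h)=\bigl(\sum_g(f(gh)-f(g))^2\bigr)^{1/2}$. The Dirichlet form of a
symmetric law $\R$ is $\cE_\R(f)=\frac12\sum_h\R(h)L(h)^2$. It is the
quadratic form of the identity minus the transition operator of $\R$.

\begin{lem}\label{compare}
With $B=2^{21}$, we have $\cE_{\Q^{(2)}}\le B\,\cE_{\S_0}$ and
$\cE_{\Q^{(2)}}\le B\,\cE_{\S}$.
\end{lem}

\noindent{\bf Proof:}
We write each $\sigma_x\sigma_y$ as a short word in the $\pi_{ab}$, without
using any letter too often. The words $X$ and $Y$ below are from~\cite{Pe}.
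A symbol with a zero subscript means the empty word. Put $X_{1j}=\pi_{1j}$ and
$Y_{i1}=X_{i1}$, and let
\begin{align*}
X_{ij}&=\pi_{ij}\,(\pi_{i-1,j}\,\pi_{i-2,j}\,\pi_{i-1,j})\qquad(i\ge2),\\
Y_{ij}&=X_{ij}\,(X_{i,j-1}\,X_{i,j-2}\,X_{i,j-1})\qquad(j\ge2).
\end{align*}
The first bracket is the half-turn of $[2,i-1]\times[1,j]$, and it undoes
$\pi_{ij}$ there. So $X_{ij}$ agrees with $\pi_{ij}$ on $\{1,i\}\times[1,j]$
and fixes everything else. In the same way, the second bracket undoes $X_{ij}$
on $\{1,i\}\times[2,j-1]$. So $Y_{ij}$ agrees with $\pi_{ij}$ on the corners
$\{1,i\}\times\{1,j\}$ and fixes everything else. That is, for $x=(i,j)$,
$$Y_x=\sigma_x\tau_x ,$$
where $\tau_x$ transposes $(i,1)$ and $(1,j)$ if $i,j\ge2$, and is the identity
otherwise. The word $Y_x$ has at most $16$ letters. A given $\pi_{ab}$ can occur
in it only if $i\in[a,a+2]$ and $j\in[b,b+2]$, hence for at most nine $x$.

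Call the ordered pair $(x,y)$ {\em generic} if $x,y\ne o$ and $x,y$ share
neither a row nor a column. Then the supports of $\tau_x$ and $\tau_y$ are
disjoint from each other and from $\{o,x,y\}$. Since $\sigma_y\sigma_x$ is a
three-cycle,
$$\sigma_x\sigma_y=(\sigma_y\sigma_x)^2=(Y_yY_x)^2 .$$
We use this word for generic pairs. A given letter occurs for at most $18n^2$
of them.

For the other pairs, write $\sigma_x$ and $\sigma_y$ separately. Use the empty
word for $\sigma_o$. For $x=(i,j)\ne o$, use $\sigma_x=Y_xY_{i1}Y_{1j}Y_{i1}$
if $i,j\ge2$, and $\sigma_x=Y_x$ otherwise. A given letter occurs in these
words for at most $9+6n\le11n$ positions $x\ne o$. Each such position belongs
to at most $4n$ nongeneric ordered pairs, so the letter occurs for at most
$44n^2$ of these pairs.

All the words have length at most $128$, and each letter occurs for at most
$62n^2$ pairs. We now argue as in~\cite{DS}. The triangle inequality gives
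$L(hh')\le L(h)+L(h')$, so by Cauchy--Schwarz,
$$\sum_{x,y}L(\sigma_x\sigma_y)^2\le128^2\cdot62\,n^2\sum_{a,b}L(\pi_{ab})^2 .$$
Dividing by $2n^4$ gives $\cE_{\Q^{(2)}}\le2^{20}\cE_{\S_0}$. Finally,
$\cE_{\S_0}\le2\cE_\S$ because $\S_0\le2\S$. \Cox

\medskip
\noindent{\bf Proof of Theorem~\ref{whole}:}
The argument is the same for $\S$ and $\S_0$. For the lower bound, with
probability tending to one at most $(1-\epsilon/2)N$ moves are made by time
$t$. Since $\pi_{11}$ is the identity, these can produce at most
$(2N)^{(1-\epsilon/2)N}=o(N!)$ permutations. Hence $|\S^t-U|\to1$.

For the upper bound, let $\lambda_i$ and $\beta_i$, $1\le i<N!$, be the
eigenvalues of $\S$ and $\Q^{(2)}$ on functions of mean zero, in decreasing
order. The $\beta_i$ are the squares of the corresponding eigenvalues of $\Q$.
So they lie in $[0,1]$, and $\sum_i\beta_i^\ell$ is the left side of the
inequality in Lemma~\ref{star}. Lemma~\ref{compare} and the minimax principle
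give $1-\beta_i\le B(1-\lambda_i)$. Also, for $0\le\beta\le1$,
$$e^{-2\ell(1-\beta)}\le\beta^\ell+e^{-\ell}:$$
the first term suffices if $\beta\ge1/2$, since then $\ln\beta\ge-2(1-\beta)$,
and the second suffices otherwise.

Take $\ell=\lceil N(\ln N+j)\rceil$ and $t\ge B\ell$. By Cauchy--Schwarz and
the spectral decomposition,
\begin{align*}
4|\S^t-U|^2&\le N!\sum_g\bigl(\S^t(g)-1/N!\bigr)^2
=\sum_ie^{-2t(1-\lambda_i)}\le\sum_ie^{-2\ell(1-\beta_i)}\\
&\le\sum_i\beta_i^\ell+N!\,e^{-\ell}\le2e^{-2j}+e^{-Nj}\le3e^{-2j}.
\end{align*}
Thus $|\S^t-U|<2^{-j}$. Since $B\ell\le cjn^2\ln n$, the proof is
complete. \Cox

\begin{thebibliography}{9}

\bibitem{BD}
Bubley, R. and Dyer, M. (1997). Path coupling: a technique for proving rapid
mixing in Markov chains. {\em Proc. 38th IEEE Symposium on Foundations of
Computer Science}, 223--231.

\bibitem{DS}
Diaconis, P. and Saloff-Coste, L. (1993). Comparison techniques for random
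walk on finite groups. {\em Ann. Probab.} {\bf 21}, 2131--2156.

\bibitem{FOW}
Flatto, L., Odlyzko, A. and Wales, D. (1985). Random shuffles and group
representations. {\em Ann. Probab.} {\bf 13}, 154--178.

\bibitem{Pe}
Pemantle, R. (1994). A shuffle that mixes sets of any fixed size much faster
than it mixes the whole deck. {\em Random Structures and Algorithms} {\bf 5}.
arXiv:math/0404052.

\bibitem{SZ}
Saloff-Coste, L. and Z\'u\~niga, J. (2008). Refined estimates for some basic
random walks on the symmetric and alternating groups. {\em ALEA} {\bf 4}.
arXiv:0809.0688.

\end{thebibliography}

\end{document}
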